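\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bmom}{{\mathbf m}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\al}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Lap}{\Delta_{\mathscr M}}
\newcommand{\zetaM}{\zeta_{\mathscr M}}
\newcommand{\buinf}{\overline{\bu}_\infty}
\newcommand{\delVz}{\delta V_0}
\newcommand{\dg}{\mathrm{deg}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
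\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{exm}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of multi-species flocking]{The game of alignment revisited:\\ a short proof of multi-species flocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He and Tadmor that a multi-species crowd driven by alignment stays within a finite diameter and flocks exponentially fast, provided the connectivity of its communication array has a fat tail. The proof rests on one $L^p$ inequality, in which the communication kernels are replaced by any constant array lying below them. Three choices of that array give, in turn, the maximum principle, the finite diameter and the exponential decay. The theorem is recovered in full: the rate is the same, the number of species may be infinite, and no constant depends on the self-interactions.
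\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Multi-species alignment --- statement of the main result}

\subsection{The hydrodynamic model}
We consider a crowd of two or more species, indexed by a finite or countable set $\cI$. Species $\al$ has density $\rho_\al\geq0$ and velocity $\bu_\al$, and it aligns with species $\bet$ through a communication kernel $\phi_{\al\bet}$,
\begin{equation}\label{eq:hydro}
\left\{
\begin{aligned}
&\partial_t\rho_\al+\nabla\cdot(\rho_\al\bu_\al)=0,\\
&\partial_t(\rho_\al\bu_\al)+\nabla\cdot(\rho_\al\bu_\al\otimes\bu_\al)
=\sum_{\bet\in\cI}\int_{\rr^d}\phi_{\al\bet}(|\bx-\by|)\big(\bu_\bet(\by)-\bu_\al(\bx)\big)\rho_\al(\bx)\rho_\bet(\by)\D\by.
\end{aligned}\right.
\end{equation}
This is the multi-species Cucker--Smale hydrodynamics of He and Tadmor \cite{HT21}. The array $\Phi(r)=\{\phi_{\al\bet}(r)\}$ is assumed to satisfy
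\begin{equation}\label{eq:symm}
\phi_{\al\bet}=\phi_{\bet\al}\geq0,\qquad \phi_{\al\bet}(r)\ \text{is non-increasing in}\ r.
\end{equation}
Its entries may vanish identically, and they may be singular at $r=0$. The masses $M_\al=\int\rho_\al\D\bx>0$ are conserved, and their sum $M$ is finite. We write $D(t)$ for the diameter of $\cS(t)=\cup_\al\supp\rho_\al(t,\cdot)$, and $D_0=D(0)$.

A \emph{strong solution} is a distributional solution, weakly continuous in time, with $\rho_\al(t,\cdot)\in L^1_+$ and $\bu_\al\in L^\infty_{\rm loc}([0,\infty);W^{1,\infty})$, whose alignment term converges absolutely: for all $T>0$,
\begin{equation}\label{eq:abs}
\int_0^T\sum_{\al,\bet}\iint\phi_{\al\bet}(|\bx-\by|)\,|\bu_\bet(\by)-\bu_\al(\bx)|\,\rho_\al(\bx)\rho_\bet(\by)\D\bx\D\by\D t<\infty.
\end{equation}
This holds whenever the kernels and the velocities are uniformly bounded.

We also make explicit two bounds which are automatic for finitely many species, and which are used in \cite[\S4]{HT21} as well. First, on finite time intervals $\bu_\al$ is bounded on $\supp\rho_\al$, uniformly in $\al$. This is only a convenience, see remark \ref{rmk:apriori}. Second,
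\begin{equation}\label{eq:K}
K:=\sup_{\al\neq\bet}\phi_{\al\bet}(D_0)<\infty.
\end{equation}
This is the constant $C_\phi$ of \cite{HT21} with the diagonal left out. The theorem below is false without it, see example \ref{exm:K}.

\subsection{Connectivity implies flocking}
A single species flocks if its kernel has a fat tail \cite{CS07,HL09,TT14}. For several species, the role of the kernel is played by a Fiedler number. The \emph{weighted Laplacian} of a symmetric non-negative array $A=\{a_{\al\bet}\}$ is the matrix
\[
(\Lap A)_{\al\bet}:=-a_{\al\bet}\sqrt{M_\al M_\bet}\quad(\al\neq\bet),\qquad
(\Lap A)_{\al\al}:=\dg_\al:=\sum_{\bet\neq\al}a_{\al\bet}M_\bet.
\]
It ignores the diagonal of $A$. If $\sup_{\al\neq\bet}a_{\al\bet}<\infty$, it is a bounded symmetric operator on $\ell^2(\cI)$ with quadratic form $\frac12\sum_{\al\neq\bet}a_{\al\bet}(\sqrt{M_\bet}\,z_\al-\sqrt{M_\al}\,z_\bet)^2$. Thus it is non-negative and annihilates the unit vector $s=\{\sqrt{M_\al/M}\}$. Its second eigenvalue (for infinite $\cI$, its spectral gap) is
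\begin{equation}\label{eq:gap}
\lambda_2(\Lap A):=\inf\big\{\langle(\Lap A)z,z\rangle \ :\ z\perp s,\ |z|=1\big\}.
\end{equation}
Finally, we set
\[
\zetaM:=1-\frac{\max_\al M_\al}{M}>0,\qquad \buinf:=\frac1M\sum_\al\int\rho_{\al0}\bu_{\al0}\D\bx.
\]
Our purpose is to give a short proof of the following result, \cite[Theorem 1.1]{HT21}.

\begin{thm}[{\bf Flocking of connected species}]\label{thm:main}
Let $\{(\rho_\al,\bu_\al)\}_{\al\in\cI}$ be a strong solution of \eqref{eq:hydro} in the setting above, with $D_0<\infty$ and
\[
\delVz:=\sup_{\al,\bet}\ \sup_{\bx,\by\in\cS(0)}|\bu_{\al0}(\bx)-\bu_{\bet0}(\by)|<\infty.
\]
Suppose that for some $c>0$ and $\theta<1$,
\begin{equation}\label{eq:tail}
\lambda_2(\Lap\Phi(r))\geq\frac{c}{(1+r)^\theta},\qquad r\geq D_0.
\end{equation}
Then $D_\infty:=\sup_{t\geq0}D(t)$ is finite,
\begin{equation}\label{eq:Dinf}
D_\infty\leq D_0+2\delVz\int_0^\infty(1+KMt)\exp\Big\{-\frac{c\,\zetaM\,t}{(1+D_0+2\delVz\, t)^\theta}\Big\}\D t<\infty,
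\end{equation}
and, with $\nu:=\zetaM\lambda_2(\Lap\Phi(D_\infty))\geq c\,\zetaM(1+D_\infty)^{-\theta}$, we have for all $t\geq0$
\begin{gather}
\sum_\al\int|\bu_\al(t,\bx)-\buinf|^2\rho_\al(t,\bx)\D\bx\leq e^{-2\nu t}\sum_\al\int|\bu_{\al0}(\bx)-\buinf|^2\rho_{\al0}(\bx)\D\bx,\label{eq:L2}\\
\sup_\al\ \sup_{\bx\in\supp\rho_\al(t,\cdot)}|\bu_\al(t,\bx)-\buinf|\leq\delVz\,(1+KMt)e^{-\nu t}.\label{eq:Linf}
\end{gather}
\end{thm}

The proof in \cite{HT21} assembles several separate results: weighted Poincar\'e inequalities for vectors and for vector-functions, a decay theorem for the energy, a decay theorem for the uniform fluctuations, and a maximum principle. The last two are obtained by projecting the velocities on a direction and differentiating along the extremal particles. The results are then combined by integrating differential inequalities with a time-dependent Fiedler number. The later work \cite{LT23} extends the energy estimate to flows with pressure, and refers to \cite{HT21} for the pressure-less diameter bound. We know of no other proof.

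Here all of these results are replaced by lemma \ref{lem:main}. The observation is that \emph{any symmetric non-negative part of the kernel dissipates every $L^p$ norm of the velocity}, and can therefore be discarded. We keep only a constant array, which sees the other species through their momenta alone. In the resulting inequality, $p=2$ gives the energy decay and $p\to\infty$ gives the uniform decay, while the maximum principle is the case of the zero array. No extremal particles are followed, no separate Poincar\'e inequality is needed, and the differential inequalities have constant coefficients.

\begin{rmk}[{\bf What is borrowed}]
The progression from linear growth to finite diameter to exponential decay is that of \cite{HT21}. So is the lower bound on the degrees, whose unweighted form is due to Fiedler \cite{Fie73}. The use of the energy as a source term in a uniform estimate is also in \cite{HT21}, where R.~Shu is credited for the proof of the uniform bound; related arguments appear in \cite{MPT19} and \cite[\S5.2]{BPS21}. For $L^p$ estimates of a single species see \cite{HKZ18,HWY26}. Convexity and the limit $p\to\infty$ are used in \cite[\S6]{HT21} to bound the support in the first-order aggregation model. Subtracting a lower bound from a kernel is familiar from Dobrushin's coefficient of ergodicity, e.g., \cite[\S3.2]{Tad22}. Our contribution is to obtain all the estimates needed for theorem \ref{thm:main} from a single inequality.
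\end{rmk}

\begin{rmk}[{\bf On the constants}]
The bound \eqref{eq:Dinf} does not involve the number of species, the smallest mass, or the self-interactions $\phi_{\al\al}$. Besides $\theta,M,\delVz$, it depends on $D_0,c,\zetaM$ and $K$, all of which enter the implicit constants of \cite{HT21}. The uniform bound \eqref{eq:Linf} is a by-product. It is not part of the statement of \cite[Theorem 1.1]{HT21}; the proof there records it without the linear factor, and we do not claim that form.
\end{rmk}

Section \ref{sec:paths} rewrites the equations along particle paths. The $L^p$ estimate is proved in section \ref{sec:Lp}, and theorem \ref{thm:main} is deduced from it in section \ref{sec:flock}.

\section{The dynamics along particle paths}\label{sec:paths}
This section only fixes notation. We label a particle by its species and initial position, $\xi=(\al,\bx_0)$. The labels of species $\al$ form the set $\Omega_\al=\{\al\}\times\supp\rho_{\al0}$, and $\Omega=\cup_\al\Omega_\al$ carries the measure $\mu$ which equals $\rho_{\al0}\D\bx_0$ on $\Omega_\al$. Let $\bX(t,\xi)$ be the path of the Lipschitz field $\bu_\al$ issued from $\bx_0$. For $\xi\in\Omega_\al$ and $\xi'\in\Omega_\bet$ put
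\[
\bv(t,\xi):=\bu_\al(t,\bX(t,\xi))-\buinf,\qquad
\phi(t,\xi,\xi'):=\phi_{\al\bet}\big(|\bX(t,\xi)-\bX(t,\xi')|\big).
\]
A prime indicates evaluation at $\xi'$. By the method of characteristics, $\rho_\al(t,\cdot)$ is the push-forward of $\rho_{\al0}$ by the flow, and for $\mu$-almost every label the momentum equation reads
\begin{equation}\label{eq:v}
\partial_t\bv=\int\phi\,(\bv'-\bv)\D\mu'.
\end{equation}
Since $\phi$ is symmetric in $(\xi,\xi')$, the integral $\int\bv\D\mu$ is conserved, and so it vanishes at all times.

We use the normalized norms $\|\bv\|_p=\big(\frac1M\int|\bv|^p\D\mu\big)^{1/p}$. They increase with $p$ to $\|\bv\|_\infty$, which is the supremum of $|\bv|$ over $\Omega$ because $\bv$ is continuous on each $\Omega_\al$. The left sides of \eqref{eq:L2} and \eqref{eq:Linf} are $M\|\bv(t)\|_2^2$ and $\|\bv(t)\|_\infty$. Since $\buinf$ is an average of initial velocities, and since $\partial_t(\bX-\bX')=\bv-\bv'$, we have
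\begin{equation}\label{eq:D}
\|\bv(0)\|_\infty\leq\delVz,\qquad D(t)\leq D_0+2\int_0^t\|\bv(\tau)\|_\infty\D\tau.
\end{equation}

\section{An \texorpdfstring{$L^p$}{Lp} estimate}\label{sec:Lp}

\begin{lem}[{\bf Comparison with a constant array}]\label{lem:main}
Let $A=\{a_{\al\bet}\}$ be a symmetric array, independent of time, such that $K_A:=\sup_{\al\neq\bet}a_{\al\bet}<\infty$ and
\[
0\leq a_{\al\bet}\leq\phi_{\al\bet}(D(t))\qquad\text{for}\ \al\neq\bet\ \text{and}\ 0\leq t\leq T.
\]
Set $\nu_A:=\zetaM\lambda_2(\Lap A)$. Then for $0\leq t\leq T$,
\begin{equation}\label{eq:two}
\|\bv(t)\|_2\leq e^{-\nu_At}\|\bv(0)\|_2,\qquad
\|\bv(t)\|_\infty\leq(1+K_AMt)\,e^{-\nu_At}\|\bv(0)\|_\infty.
\end{equation}
\end{lem}

\begin{proof}
Since $(\Lap A)s=0$, the definition \eqref{eq:gap} gives
\[
\langle(\Lap A)z,z\rangle\geq\lambda_2(\Lap A)\big(|z|^2-\langle z,s\rangle^2\big).
\]
Taking for $z$ a coordinate vector, we find $\dg_\al\geq\lambda_2(\Lap A)(1-M_\al/M)\geq\nu_A$.

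Let $a(\xi,\xi')$ equal $a_{\al\bet}$ on $\Omega_\al\times\Omega_\bet$ for $\al\neq\bet$, and zero for $\al=\bet$. By \eqref{eq:symm}, $\phi-a$ is symmetric and non-negative. Hence for $2\leq p<\infty$, the convexity of $|\cdot|^p$ gives\footnote{The integrals converge absolutely for a.e.\ $t$, and $\int|\bv|^p\D\mu$ is absolutely continuous in time, by \eqref{eq:abs} and the boundedness of $\bv$.}
\begin{equation}\label{eq:convex}
\iint(\phi-a)\,|\bv|^{p-2}\bv\cdot(\bv'-\bv)\D\mu'\D\mu\leq\frac1p\iint(\phi-a)\big(|\bv'|^p-|\bv|^p\big)\D\mu'\D\mu=0.
\end{equation}
So when we test \eqref{eq:v} against $|\bv|^{p-2}\bv$, we may replace $\phi$ by $a$. In terms of the momenta $\bmom_\bet:=\int_{\Omega_\bet}\bv\D\mu$, the result is
\begin{equation}\label{eq:key}
\frac1p\ddt\int|\bv|^p\D\mu\ \leq\ \sum_{\al\neq\bet}a_{\al\bet}\,\bmom_\bet\cdot\int_{\Omega_\al}|\bv|^{p-2}\bv\D\mu\ -\ \sum_\al\dg_\al\int_{\Omega_\al}|\bv|^p\D\mu.
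\end{equation}

\smallskip\noindent
\underline{The case $p=2$}. Put $\bz_\al:=\bmom_\al/\sqrt{M_\al}$. Then $|\bz_\al|^2\leq\int_{\Omega_\al}|\bv|^2\D\mu$ by Cauchy--Schwarz, and each component of $\bz$ is orthogonal to $s$ because $\sum_\al\bmom_\al=0$. As $\lambda_2(\Lap A)\geq\nu_A$ and $\dg_\al\geq\nu_A$, the first sum in \eqref{eq:key} is
\[
\sum_\al\dg_\al|\bz_\al|^2-\langle(\Lap A)\bz,\bz\rangle
\leq\sum_\al(\dg_\al-\nu_A)|\bz_\al|^2
\leq\sum_\al(\dg_\al-\nu_A)\int_{\Omega_\al}|\bv|^2\D\mu.
\]
The degrees cancel in \eqref{eq:key}, leaving $\frac12\ddt\|\bv\|_2^2\leq-\nu_A\|\bv\|_2^2$. This is the first bound in \eqref{eq:two}.

\smallskip\noindent
\underline{The limit $p\to\infty$}. If $\bv$ vanishes at some time then it stays zero, so we may assume $\|\bv\|_p>0$. The first sum in \eqref{eq:key} is at most
\[
K_A\int|\bv|\D\mu\int|\bv|^{p-1}\D\mu\leq K_AM^2\|\bv\|_2\|\bv\|_p^{p-1},
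\]
and the second is at least $\nu_AM\|\bv\|_p^p$. Dividing by $M\|\bv\|_p^{p-1}$ and using the first bound,
\[
\ddt\big(e^{\nu_At}\|\bv\|_p\big)\leq K_AM\,e^{\nu_At}\|\bv\|_2\leq K_AM\|\bv(0)\|_\infty.
\]
Integrate in time and let $p\to\infty$.
\end{proof}

\section{Strong solutions flock}\label{sec:flock}

\begin{proof}[Proof of theorem \ref{thm:main}]
We apply lemma \ref{lem:main} to three arrays.

\medskip\noindent
{\bf Step \#1. Linear growth}. Take $A=0$. Then $\|\bv(t)\|_\infty\leq\delVz$, and \eqref{eq:D} gives
\[
D(t)\leq R(t):=D_0+2\delVz\,t.
\]

\medskip\noindent
{\bf Step \#2. Bounded diameter}. Fix $T$ and take $A=\Phi(R(T))$. This array is admissible on $[0,T]$ by step \#1, and $K_A\leq K$. By \eqref{eq:two} and \eqref{eq:tail},
\[
\|\bv(T)\|_\infty\leq\delVz\,(1+KMT)\exp\Big\{-\frac{c\,\zetaM\,T}{(1+R(T))^\theta}\Big\}.
\]
The right side is integrable over $T\in(0,\infty)$ because $\theta<1$. Inserting it in \eqref{eq:D} gives \eqref{eq:Dinf}.

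\medskip\noindent
{\bf Step \#3. Exponential flocking}. Take $A=\Phi(D_\infty)$, which is admissible for all times and has $K_A\leq K$. The two bounds in \eqref{eq:two} give \eqref{eq:L2} and \eqref{eq:Linf}.
\end{proof}

The proof is complete. We close with comments on the hypotheses.

\begin{rmk}[{\bf Agents, and thinner tails}]
Only \eqref{eq:v} and \eqref{eq:D} were used. The proof therefore covers the agent-based dynamics, with $\mu$ a sum of point masses. Moreover, \eqref{eq:tail} can be relaxed to $r\lambda_2(\Lap\Phi(r))/\log r\to\infty$ as $r\to\infty$. In that case step \#2 gives $\|\bv(T)\|_\infty=O(T^{-2})$, which still bounds the diameter.
\end{rmk}

\begin{rmk}[{\bf The a priori bound on the velocities}]\label{rmk:apriori}
Uniform boundedness of the velocities follows from \eqref{eq:abs} and $\delVz<\infty$. To see this, repeat \eqref{eq:convex} with $a=0$, replacing $|\bv|^p/p$ by
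\[
H(\bv)=\sqrt{1+(|\bv|-\delVz)_+^2}-1.
\]
This function is convex, $C^1$ and globally Lipschitz, so \eqref{eq:abs} alone justifies the computation. We obtain $\int H(\bv(t))\D\mu\leq\int H(\bv(0))\D\mu=0$, that is, $|\bv|\leq\delVz$.
\end{rmk}

\begin{exm}[{\bf The bound \eqref{eq:K} cannot be dropped}]\label{exm:K}
Let $d=1$, $\cI=\{0,1,2,\ldots\}$ and $M_n=4^{-n}$. Take the constant kernels $\phi_{n,n+1}=\phi_{n+1,n}\equiv4^{n+1}$, and let all others vanish. Then
\[
\langle(\Lap\Phi)z,z\rangle=\sum_{n\geq0}(z_n-2z_{n+1})^2,
\]
and by the triangle inequality this is at least $|z|^2$ when $z_0=0$. Any $z\perp s$ can be made to satisfy $z_0=0$ by adding a multiple of $s$, which preserves the quadratic form and does not decrease $|z|$. Hence \eqref{eq:tail} holds with $c=1$ and $\theta=0$.

Let species $n$ start with the uniform density of mass $M_n$ on $[0,1]$ and move rigidly with velocity $w_n(t)$, where $w(0)=(1,0,0,\ldots)$ and
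\[
\dot w_0=w_1-w_0,\qquad \dot w_n=(w_{n+1}-w_n)+4(w_{n-1}-w_n)\quad(n\geq1).
\]
This is a bounded linear equation in the Banach space of sequences tending to zero. It yields a strong solution of \eqref{eq:hydro}, with \eqref{eq:abs} holding since $\sum_n\phi_{n,n+1}M_nM_{n+1}<\infty$. At a fixed time $t$, the displacement of species $n$ tends to zero as $n\to\infty$, whereas the center of mass has moved by $3t/4$. Therefore $D(t)\geq3t/4$.
\end{exm}

\end{document}
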